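\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Halt}{{\emptyset'}}
\newcommand{\leT}{\le_{\mathrm{T}}}
\newcommand{\nleT}{\not\le_{\mathrm{T}}}
\newcommand{\eqT}{\equiv_{\mathrm{T}}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\uhr}{\!\upharpoonright\!}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\title{Characterising the ideal below the SJT-hard c.e.\ degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
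A set $A$ is SJT-hard if every function that is partial computable in the halting problem has $A$-c.e.\ traces with arbitrarily slow computable bounds. Downey and Greenberg showed that the c.e.\ sets computable from all SJT-hard c.e.\ sets form a nonzero ideal, and left open the problem of describing it. We characterise both its members and its c.e.\ upper bounds; the latter are precisely the SJT-hard c.e.\ sets. We deduce that the ideal is not principal, and that there is no least SJT-hard c.e.\ degree.
\end{abstract}

\maketitle

\section{Introduction}

Pseudo-jump inversion turns constructions of weak c.e.\ sets into constructions of strong ones. This theorem of Jockusch and Shore~\cite{JS} says that for every c.e.\ operator~$V$ there is a c.e.\ set $A$ such that $A\oplus V^A\eqT\Halt$. If $V$ builds a set that is very weak relative to its oracle, then $A$ is nearly complete. Suppose that $V$ raises the degree of every oracle. It was long unknown whether $A$ can then be chosen outside any given nontrivial upper cone; see~\cite{CDJL}. Downey and Greenberg~\cite{DG} showed that in general it cannot. Their counterexample comes from strong jump traceability, and it gives rise to an ideal of c.e.\ degrees, which consists of the information that no sufficiently strong c.e.\ set can avoid. In this paper we determine that ideal.

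\subsection{SJT-hardness}
By an \emph{order function} we mean a computable, nondecreasing and unbounded function $h\colon\NN\to\NN\setminus\{0\}$. An \emph{$A$-c.e.\ trace} for a partial function $\theta$ is a uniformly $A$-c.e.\ sequence $\seq{T_x}_{x\in\NN}$ such that $\theta(x)\in T_x$ whenever $\theta(x)$ is defined. It is \emph{bounded by $h$} if $|T_x|\le h(x)$ for all $x$.

\begin{definition}
Let $h$ be an order function. A set $A$ is \emph{$h$-hard} if every $\Halt$-partial computable function has an $A$-c.e.\ trace bounded by $h$. It is \emph{SJT-hard} if it is $h$-hard for every order function $h$.
\end{definition}

Both properties are closed upwards under Turing reducibility. SJT-hardness of $A$ is the relation $\Halt\le_{\mathrm{SJT}}A$, for the weak reducibility introduced in \cite[8.4.37]{Nies} and studied by Greenberg, Nies and Turetsky~\cite{GNT}. Incomplete SJT-hard c.e.\ sets are obtained by inverting the construction of an incomputable strongly jump traceable set from~\cite{FNS}. Such sets were first studied by Ng~\cite{NgHigh}.

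\begin{definition}[\cite{DG}]
Let $\II$ be the class of c.e.\ sets that are computable from every SJT-hard c.e.\ set.
\end{definition}

The degrees of the sets in $\II$ form a proper ideal of the c.e.\ degrees. The main theorem of \cite{DG} is that this ideal is nonzero. In contrast, there is a minimal pair of superhigh c.e.\ sets~\cite{NgHigh}. Downey and Greenberg remarked that almost nothing else was known about $\II$, and called for its investigation; see also the survey~\cite{GT}. The strongest further result that we recall is an announcement by Diamondstone, Downey, Greenberg and Turetsky that $\II$ contains a superhigh set. We have not seen a proof of it, and we do not use it.

The first question about such an ideal is whether it is principal. A greatest element would be a naturally defined c.e.\ degree strictly between $\mathbf 0$ and $\mathbf 0'$. To our knowledge this question has remained open.

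\subsection{Characterising the ideal}
Our first result says that $\II$ is large enough for SJT-hardness to be recovered from it.

\begin{theorem}\label{thm:upper}
The following are equivalent for a c.e.\ set $A$:
\begin{itemize}
\item[(a)] $A$ is SJT-hard.
\item[(b)] $A$ computes every set in $\II$.
\end{itemize}
\end{theorem}

Our second result describes the members of $\II$. It tells us exactly which c.e.\ upper cones can be avoided by an SJT-hard c.e.\ set.

\begin{theorem}\label{thm:members}
There is a uniformly c.e.\ sequence $\seq{E_i}_{i\in\NN}$ such that the following are equivalent for a c.e.\ set $C$:
\begin{itemize}
\item[(a)] $C\in\II$.
\item[(b)] There is an order function $g$ such that every $g$-hard c.e.\ set computes $C$.
\item[(c)] $C\leT E_i$ for some $i$.
\end{itemize}
\end{theorem}

Together these characterisations answer the question above.

\begin{theorem}\label{thm:nonprincipal}
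The ideal $\II$ is not principal. There is no least SJT-hard c.e.\ degree.
\end{theorem}

All three theorems rest on the following strengthening of the theorem of Downey and Greenberg. Their common lower bound is incomputable; ours has any prescribed level of hardness.

\begin{theorem}\label{thm:lower}
For every order function $h$ there are an $h$-hard c.e.\ set $E$ and an order function $g$ such that every $g$-hard c.e.\ set computes $E$.
\end{theorem}

We prove Theorems~\ref{thm:upper} and~\ref{thm:lower} in Section~\ref{sec:lower}, and Theorems~\ref{thm:members} and~\ref{thm:nonprincipal} in Section~\ref{sec:members}. The only substantial results that these proofs quote are pseudo-jump inversion and Shoenfield's thickness lemma.

\subsection{The difficulties with many oracles}
Our method is box promotion~\cite{CDG}, in the form it takes in \cite[Section~2.3]{GNT}, which in turn builds on~\cite{DGT}. Strings are tested on a hypercube of inputs, with one axis for each string, so that any antichain of confirmed strings appears in a single component of a trace. The size of the components then bounds the number of conflicts at a level, no matter how many strings are tested there. Hence there is room to pass each conflict to the level below.

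In \cite{GNT} the trace is enumerated by an oracle that the construction cannot consult. The solution found there is to react to a larger family of candidates that needs no oracle, and to pay for the excess with more inputs rather than with larger trace components. We face this problem for infinitely many oracles at once, and we treat it in the same way: level $k$ reacts to everything that is currently confirmed by any of the first $k$ possible oracles.

Two ingredients have to be added. First, the function that we test is only partial computable in $\Halt$, so infinitely many strings may pass through one level. We therefore reuse axes. Second, what we promote is an outdated string that some oracle refuses to give up. Such outdated values are also exploited in~\cite{DG}, where they allow followers to move to smaller boxes in pursuit of simultaneous permissions. We do not seek simultaneous permissions. Instead we test the refusal itself at the next level, and in this way all the other oracles learn of it.

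\section{Common lower bounds for hard sets}\label{sec:lower}

We write $J^D(\seq{i,x})=\Phi_i^D(x)$ for the universal $D$-partial computable function. It will be convenient to arrange traces in levels.

\begin{definition}
Let $c$ and $f$ be computable functions. A set $A$ \emph{$(c,f)$-traces} a set $D$ if there are uniformly $A$-c.e.\ sets $S_{k,x}$, for $k\ge1$ and $x<f(k)$, such that $|S_{k,x}|\le c(k)$, and $J^D(x)\in S_{k,x}$ whenever $J^D(x)$ is defined.
\end{definition}

\begin{lemma}\label{lem:levels}
Let $c$ be computable, nondecreasing and unbounded, and let $h$ be an order function. There is a nondecreasing computable function $f$ such that if $A$ $(c,f)$-traces $D$, then every $D$-partial computable function has an $A$-c.e.\ trace bounded by $h$.
\end{lemma}

\begin{proof}
For $k\ge1$ let $x_k$ be least such that $h(x_k)\ge c(k)$. This sequence is computable, nondecreasing and unbounded. Choose $f$ so that $f(k)>\seq{i,x}$ for all $i\le k$ and $x<x_{k+1}$. Fix $i$. For almost every $x$, the greatest $k$ with $x_k\le x$ exists and is at least $i$. For this $k$, the set $S_{k,\seq{i,x}}$ has at most $c(k)\le h(x)$ elements, and it contains $\Phi_i^D(x)$ if that is defined. The finitely many remaining inputs can be traced by singletons.
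\end{proof}

For $k\ge1$ let
\[
w_k=k^2+1\qquad\text{and}\qquad b(k)=k\cdot w_1w_2\cdots w_k .
\]
The point of the next proposition is that $b$ does not depend on $f$.

\begin{proposition}\label{prop:main}
From an index of a partial computable function $f$ we can compute an index of a c.e.\ set $E$ with the following properties. If $f$ is not total then $E$ is finite. If $f$ is total then:
\begin{itemize}
\item[(1)] $E$ $(b,f)$-traces $\Halt$;
\item[(2)] there is an order function $g$ such that every $g$-hard c.e.\ set computes $E$.
\end{itemize}
\end{proposition}

We let $E_i$ be the set obtained from the $i$th partial computable function.

\subsection{A proof of Theorems~\ref{thm:upper} and~\ref{thm:lower}}\label{ss:deduce}
We first derive the two theorems from the proposition. Given $h$, apply Lemma~\ref{lem:levels} with $c=b$, and let $i$ be an index of the resulting function $f$. By~(1) the set $E_i$ is $h$-hard. Together with~(2), this gives Theorem~\ref{thm:lower}.

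Every $E_i$ belongs to $\II$, since it is finite or satisfies~(2). So a set that computes all members of $\II$ computes an $h$-hard set for every $h$, and is therefore SJT-hard. This is (b)$\Rightarrow$(a) of Theorem~\ref{thm:upper}. The converse holds by the definition of $\II$.

\subsection{Proof of Proposition~\ref{prop:main}}
Stage $s$ of the construction will begin by computing $f(0),\dots,f(s)$, and will use no other values of $f$. If $f$ is partial then only finitely many stages are performed, and $E$ is finite. From now on we assume that $f$ is total.

Here is the plan. Every apparent computation $J^\Halt(x)$ gives rise to a \emph{job} $y$. Its output stays in the $E$-c.e.\ trace as long as $y\notin E$, so when the computation is destroyed we would like to enumerate $y$ into $E$. To let an oracle $A$ compute $E$, we test strings of jobs by making them values of a $\Halt$-partial computable function $\psi$. If a string involving $y$ appears in $A$'s trace for $\psi$, we promise to keep $y$ out of $E$ until $A$ changes below the use of this appearance.

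If $A$ never changes, then $A$ knows that $y\notin E$. Another oracle $A'$ may have changed, though, and it needs new evidence. We therefore make the obstruction caused by $A$ into a job one level down, where it is tested afresh. If the obstruction lasts forever then so does the new job, and $A'$ eventually confirms it. This fails only at the finitely many levels in which $A'$ takes no part, and those affect only finitely many $y$.

\subsubsection*{Boxes and agents}
For $k\ge1$ let
\[
n_k=f(k)+w_{k+1}\qquad\text{and}\qquad d_k=(w_k+1)\,n_k .
\]
Partition $\NN$ into consecutive intervals $Z_1,Z_2,\dots$ with $|Z_k|=2^{d_k}$, and define the order function $g$ by $g(z)=k$ for $z\in Z_k$. We identify $Z_k$ with the power set of $\{1,\dots,d_k\}$, and call the numbers $1,\dots,d_k$ the \emph{axes} of level $k$.

Let $(A_e,T_e)_{e\ge1}$ be an effective list of all pairs consisting of a c.e.\ set, with a computable enumeration $\seq{A_{e,s}}$, and an oracle machine that on each input prints a list of numbers without repetitions. In $u$ steps a machine queries only numbers below~$u$. We call the $e$th pair \emph{agent $e$}. Agents $1,\dots,k$ take part in level $k$.

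At each stage $s$ we define a finite set $O_k[s]$, whose elements are said to be \emph{present} at level $k$. We let $O_k[s]=\emptyset$ if $s<k$. At stage $s\ge1$ we carry out (i)--(v) below for $k=s,s-1,\dots,1$ in turn, and then we carry out~(vi). All objects involved are finite, and we identify them with their codes.

\subsubsection*{Jobs and tokens}
There are two kinds of jobs of level $k$.
\begin{itemize}
\item[(i)] \emph{Computation jobs.} A job $(k,x,t)$ that was started at a stage $t<s$ is \emph{active} at stage $s$ if $\emptyset'_s$ and $\emptyset'_t$ agree below the use of its computation. Suppose that $x<f(k)$, that no job $(k,x,t)$ with $t<s$ is active, and that $J^{\emptyset'_s}(x)$ converges within $s$ steps. Then we \emph{start} the job $(k,x,s)$ for this computation, and it is active at stage $s$. Its \emph{value} is the output of the computation. We call it a \emph{$(k,x)$-job}.

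\item[(ii)] \emph{Promotion jobs.} For each dead leaf $\tau$ of $O_{k+1}[s]$, as defined in (iii) and~(v), the \emph{promotion of $\tau$} is a job of level $k$ that is active at stage $s$. It is the same job at all stages at which $\tau$ is a dead leaf, and it is inactive at all other stages.

\item[(iii)] Order the jobs of level $k$ by \emph{seniority}: by the first stage at which they are active, and then by their codes. Let $\alpha_k[s]$ be the list of the jobs of level $k$ that are active at stage $s$, most senior first. The nonempty initial segments of $\alpha_k[s]$ are \emph{live} at stage $s$. A \emph{token} is a string that is live at some stage. It is \emph{dead} at stage $s$ if it was live earlier but is not live at stage $s$.
\end{itemize}

\subsubsection*{Testing tokens}
\begin{itemize}
\item[(iv)] Give an axis to each live token of level $k$ that is not in $O_k[s-1]$. These axes are chosen to differ from each other and from the axes of the tokens in $O_k[s-1]$. For $z\in Z_k$, let $\psi_s(z)$ be the shortest live token of level $k$ whose axis belongs to $z$, if there is one.

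\item[(v)] Let $e\le k$ and $u\le s$. Agent $e$ \emph{confirms} a token $\sigma$ of level $k$ at stage $s$ with use $u$ if $\sigma$ is live, and for every $z\in Z_k$ such that $\psi_s(z)$ is an initial segment of $\sigma$, the machine $T_e$ with oracle $A_{e,s}$ and input $z$ prints $\psi_s(z)$ within $u$ steps, as one of its first $k$ outputs.

Agent $e$ \emph{holds} $\sigma$ at stage $s$ if it confirmed $\sigma$ at some stage $t\le s$ with a use $u$ such that $A_{e,t}\uhr u=A_{e,s}\uhr u$.

Let $O_k[s]$ consist of the tokens of level $k$ that are live at stage $s$, or are held at stage $s$ by some agent $e\le k$. A \emph{leaf} of $O_k[s]$ is an element that has no proper extension in $O_k[s]$.
\end{itemize}

\subsubsection*{Enumerating $E$}
Let $y$ be a computation job. By recursion, we say that a job \emph{carries} $y$ if it is $y$ itself or is the promotion of a token that carries $y$, and that a token carries $y$ if one of its entries does. A token of level $j$ carries only finitely many computation jobs, all of level at least $j$. We say that $y$ is \emph{carried at stage $s$} if some token that is present at stage $s$, at any level, carries $y$.
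\begin{itemize}
\item[(vi)] Enumerate into $E$ every computation job that has been started and is not carried at stage $s$.
\end{itemize}

This ends the construction. We let $\psi(z)=\sigma$ if $\psi_s(z)=\sigma$ for almost all $s$. The graph of $\psi$ is $\Sigma^0_2$, so $\psi$ is $\Halt$-partial computable.

\medskip

We begin the verification with two observations. If an agent confirms $\sigma$, then it confirms every nonempty initial segment of $\sigma$ with the same use. So $O_k[s]$ is closed under nonempty initial segments. Next, the sets $A_e$ are c.e., so an agent that holds $\sigma$ at stage $s$ because of a confirmation at stage $t$ holds it throughout $[t,s]$. Hence:
\begin{equation}\tag{$*$}
\text{a token that is present but not live at stage $s$ is present at stage $s-1$.}
\end{equation}

We have to show that there are always enough axes for~(iv). The proofs of the first two claims apply to any finite part of the construction that has been carried out. The third claim then shows that the construction can continue.

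\begin{claim}\label{cl:intervals}
Each job is active during an interval of stages. Each token is live during an interval of stages, and is present during an interval that begins at the same stage. A token receives only one axis, and distinct tokens in $O_k[s]$ have distinct axes.
\end{claim}

\begin{proof}
A finite part of the construction involves finitely many levels, so we may use downward induction on the level $k$.

For computation jobs the statement holds because $\Halt$ is c.e. Suppose that $\tau$ is a dead leaf of $O_{k+1}$ at stages $r$ and $t$, and let $r<s<t$. By induction, $\tau$ is present and dead throughout $[r,t]$. No extension of $\tau$ is live during $[r,t]$. So by $(*)$, a proper extension of $\tau$ that is present at stage $s$ would be present at stage $r$. Thus $\tau$ is a dead leaf at stage $s$. This proves the statement for promotion jobs.

Now suppose that a token $\sigma$ of level $k$ is live at stages $r$ and $t$, and let $r<s<t$. All entries of $\sigma$ are active at stage $s$. Consider a job that is active at stage $s$ and is senior to the last entry of $\sigma$. It first became active no later than stage $r$, so it is active at stage $r$, and hence it is an entry of $\sigma$. Thus $\sigma$ is live at stage $s$.

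A token is not present before it is first live, so the statement about presence follows from $(*)$. It follows that a token receives an axis only at the first stage at which it is live. The distinctness of axes follows from (iv) and $(*)$ by induction on~$s$.
\end{proof}

The next claim is the hypercube argument of~\cite{DGT,GNT}, adapted to the reuse of axes.

\begin{claim}\label{cl:width}
At no stage does an agent $e\le k$ hold $k+1$ pairwise incomparable tokens of level $k$.
\end{claim}

\begin{proof}
Suppose that $e$ holds the pairwise incomparable tokens $\sigma_0,\dots,\sigma_k$ at stage~$s$. Let $z\in Z_k$ be the set of their axes. Fix $i\le k$, and let $t\le s$ and $u$ witness that $e$ holds $\sigma_i$ at stage $s$.

A nonempty proper initial segment $\rho$ of $\sigma_i$ belongs to $O_k[s]$, and differs from all the $\sigma_j$. By Claim~\ref{cl:intervals}, the axis of $\rho$ is not in $z$. Since $\sigma_i$ is live at stage $t$, this shows that $\psi_t(z)=\sigma_i$. So $T_e$, with oracle $A_{e,t}$ and input $z$, prints $\sigma_i$ within $u$ steps as one of its first $k$ outputs. As $A_{e,t}\uhr u=A_{e,s}\uhr u$, it does the same with oracle $A_{e,s}$.

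Thus the first $k$ outputs of $T_e$ with oracle $A_{e,s}$ and input $z$ include $k+1$ distinct tokens, which is absurd.
\end{proof}

\begin{claim}\label{cl:size}
For all $k$ and $s$, the list $\alpha_k[s]$ has length at most $n_k$, step (iv) can be carried out, and $O_k[s]$ has at most $w_k$ leaves and at most $w_kn_k$ elements.
\end{claim}

\begin{proof}
We follow the order of the construction. At most $f(k)$ computation jobs of level $k$ are active. By induction at most $w_{k+1}$ promotion jobs are active. So $|\alpha_k[s]|\le n_k$. Step (iv) needs at most $n_k$ axes and has to avoid at most $w_kn_k$, so $d_k$ axes suffice.

The leaves of $O_k[s]$ are pairwise incomparable. At most one of them is live, and by Claim~\ref{cl:width} each of the $k$ agents holds at most $k$ of them. So there are at most $w_k$ leaves. Each has been live, and so has length at most $n_k$.
\end{proof}

\begin{claim}\label{cl:carried}
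If a computation job $y$ was started before stage $s$ and is carried at stage $s$, then it is carried at stage $s-1$. Consequently, $y\notin E$ if and only if $y$ is carried at almost all stages.
\end{claim}

\begin{proof}
Among the tokens that are present at stage $s$ and carry $y$, choose $\sigma$ of greatest level. If $\sigma$ is not live at stage $s$, then we are done by $(*)$. Otherwise, some entry of $\sigma$ is active at stage $s$ and carries $y$. This entry is not the promotion of a token $\tau$, as $\tau$ would be present at a greater level and would carry $y$. So the entry is $y$ itself. Then $y$ is also active at stage $s-1$, and so is an entry of a token that is live at that stage. The second statement now follows from~(vi).
\end{proof}

\begin{claim}\label{cl:count}
For each $k\ge1$ and $x<f(k)$, at most $b(k)$ many $(k,x)$-jobs lie outside~$E$.
\end{claim}

\begin{proof}
We show by downward induction on $j\le k$ that at every stage $s$, the tokens in $O_j[s]$ together carry at most $w_jw_{j+1}\cdots w_k$ many $(k,x)$-jobs. Whatever is carried by a token in $O_j[s]$ is carried by a leaf of $O_j[s]$, and there are at most $w_j$ leaves. So it suffices to show that a single token $\sigma$ of level $j$ carries at most $w_{j+1}\cdots w_k$ many $(k,x)$-jobs, where the empty product is $1$.

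Let $t$ be a stage at which $\sigma$ is live. If $j=k$, then the $(k,x)$-jobs carried by $\sigma$ are entries of $\sigma$. They are all active at stage $t$, so there is at most one. If $j<k$, then each of them is carried by a token whose promotion is active at stage $t$, and so by a token in $O_{j+1}[t]$. The induction hypothesis for stage $t$ gives the bound.

Summing over $j\le k$, we see that at most $b(k)$ many $(k,x)$-jobs are carried at any one stage. By Claim~\ref{cl:carried}, any finitely many jobs outside $E$ are carried at a common stage.
\end{proof}

We can now prove (1). Let $S_{k,x}$ be the set of values of the $(k,x)$-jobs that are not in $E$. These sets are uniformly $E$-c.e., and $|S_{k,x}|\le b(k)$ by Claim~\ref{cl:count}. If $x<f(k)$ and $J^\Halt(x)$ is defined, then some $(k,x)$-job with value $J^\Halt(x)$ is active from some stage on. This job is carried at almost all stages, so $J^\Halt(x)\in S_{k,x}$.

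\medskip

We turn to (2). Call a token \emph{permanent} if it is present at almost all stages, and \emph{permanently live} if it is live at almost all stages. By Claim~\ref{cl:size}, each level has only finitely many permanent tokens.

\begin{claim}\label{cl:permanent}
Every computation job $y\notin E$ is carried by a permanently live token, or by a permanent token of level $1$.
\end{claim}

\begin{proof}
Note first that a job which is active at almost all stages is the last entry of a permanently live token. Indeed, only finitely many jobs are senior to it, and each of these is eventually always active or always inactive.

Suppose that no permanently live token carries $y$. By this remark and Claim~\ref{cl:intervals}, every job that carries $y$ is active at only finitely many stages. So each such job is an entry of only finitely many tokens.

Let $k$ be the level of $y$. The only job of level $k$ that carries $y$ is $y$ itself. For $j<k$, the jobs of level $j$ that carry $y$ are promotions of tokens of level $j+1$ that carry $y$. By downward induction on the level, only finitely many tokens carry $y$.

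Since $y$ is carried at almost all stages, one of these finitely many tokens is present at infinitely many stages, and so is permanent. Choose a permanent token $\tau$ that carries $y$ and has no permanent proper extension. The proper extensions of $\tau$ carry~$y$, so there are finitely many of them, and eventually none is present. Also, $\tau$ is not permanently live. Hence $\tau$ is a dead leaf at almost all stages. If the level of $\tau$ were greater than $1$, then its promotion would be a job that carries $y$ and is active at almost all stages. So $\tau$ has level $1$.
\end{proof}

Let $A$ be a $g$-hard c.e.\ set. Choose $e$ such that $A_e=A$ and the machine $T_e$ with oracle $A$ enumerates a trace for $\psi$ that is bounded by $g$. Call a token \emph{secured} if agent $e$ confirms it at some stage $t$ with a use $u$ such that $A_{e,t}\uhr u=A\uhr u$. The set of secured tokens is c.e.\ in $A$. A secured token is held by $e$ from stage $t$ on, and so is permanent.

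\begin{claim}\label{cl:secured}
Every permanently live token $\sigma$ of level $k\ge e$ is secured.
\end{claim}

\begin{proof}
Let $Z$ be the set of $z\in Z_k$ that contain the axis of some nonempty initial segment of $\sigma$. At any stage $t$ at which $\sigma$ is live, $\psi_t(z)$ is an initial segment of $\sigma$ exactly when $z\in Z$, and in that case its value does not depend on $t$. So this value is $\psi(z)$.

For $z\in Z$, the machine $T_e$ with oracle $A$ and input $z$ prints $\psi(z)$, and it prints at most $g(z)=k$ numbers in all. As $Z$ is finite, there is some $u$ such that all these values $\psi(z)$ are printed within $u$ steps. Then $e$ confirms $\sigma$ with use $u$ at every stage $t\ge u$ at which $\sigma$ is live and $A_{e,t}\uhr u=A\uhr u$.
\end{proof}

Let $F$ be the set of computation jobs that are carried by permanent tokens of level at most $e$. This set is finite. By Claims~\ref{cl:carried}, \ref{cl:permanent} and~\ref{cl:secured}, for every computation job $y$,
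\[
y\notin E\quad\Longleftrightarrow\quad y\in F\ \text{ or }\ y\text{ is carried by a secured token}.
\]
The set of computation jobs is computable, since $(k,x,t)$ can only be started at stage $t$. So the complement of the c.e.\ set $E$ is c.e.\ in $A$, and therefore $E\leT A$. This finishes the proof of Proposition~\ref{prop:main}.

\section{Avoiding upper cones}\label{sec:members}

For $B\subseteq\NN$ let $B^{[i]}=\{y:\seq{y,i}\in B\}$, and let $B^{[<n]}$ be the join of the sets $B^{[i]}$ for $i<n$. We use the strong form of Shoenfield's thickness lemma.

\begin{lemma}[see {\cite[Section~VIII.2]{Soare}}]\label{lem:thick}
Let $B$ and $C$ be c.e.\ sets such that $C\nleT B^{[<n]}$ for all $n$. Then there is a c.e.\ set $A\subseteq B$ such that $C\nleT A$, and $B^{[i]}\setminus A^{[i]}$ is finite for all $i$.
\end{lemma}

\subsection{A proof of Theorem~\ref{thm:members}}
We use the sets $E_i$ defined after Proposition~\ref{prop:main}. In Section~\ref{ss:deduce} we saw that each $E_i$ is in $\II$, and that for each order function $g$ some $E_i$ is $g$-hard. These facts give (c)$\Rightarrow$(a) and (b)$\Rightarrow$(c) respectively.

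For (a)$\Rightarrow$(b), let $C\in\II$, and let $B$ be the c.e.\ set with $B^{[i]}=E_i$ for all $i$. Suppose that $C\nleT B^{[<n]}$ for all $n$, and let $A$ be given by Lemma~\ref{lem:thick}. Then $A$ computes every $E_i$, and so is SJT-hard. But $A$ does not compute $C$, which contradicts $C\in\II$.

So $C\leT B^{[<n]}$ for some $n\ge1$. For each $i<n$, Proposition~\ref{prop:main} gives an order function $g_i$ such that every $g_i$-hard c.e.\ set computes $E_i$; if $E_i$ is finite then any order function will do. Let $g$ be the pointwise minimum of $g_0,\dots,g_{n-1}$. This is an order function, and every $g$-hard c.e.\ set computes $B^{[<n]}$, and hence $C$.

\subsection{A proof of Theorem~\ref{thm:nonprincipal}}
We need to know that no single order function captures SJT-hardness. The corresponding fact for strong jump traceability is due to Ng~\cite{NgSJT}; see also~\cite{GN}. We require a partial relativisation of it in which both order functions remain computable, so we include a proof.

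\begin{proposition}\label{prop:hierarchy}
For every order function $g$ there is a $g$-hard c.e.\ set that is not SJT-hard.
\end{proposition}

\begin{proof}
Let $f$ be given by Lemma~\ref{lem:levels} for the order function $g$ and for $c(k)=k^2$. For $n\ge1$ let $m_n=n+1+n^2f(n)$. Partition $\NN$ into consecutive intervals $I_1,I_2,\dots$ with $|I_n|=2^{m_n}$, and let $h(z)=n$ for $z\in I_n$. Uniformly in an oracle $X$, we enumerate a set $V=V^X$ such that:
\begin{itemize}
\item[(1)] $X$ $(c,f)$-traces $X\oplus V$;
\item[(2)] some $(X\oplus V)$-partial computable function $\theta$ has no $X$-c.e.\ trace bounded by $h$.
\end{itemize}
This suffices. By pseudo-jump inversion~\cite{JS} there is a c.e.\ set $A$ with $A\oplus V^A\eqT\Halt$. This set is $g$-hard by (1) and the choice of $f$, and it is not $h$-hard by (2).

Let $\seq{U^n_z}_{z\in\NN}$, for $n\ge1$, list all uniformly $X$-c.e.\ sequences of sets. Strategy $n$ starts at stage $n$, and maintains a set $P\subseteq I_n$, initially $I_n$. It makes a sequence of \emph{attempts}. To begin an attempt at stage $t$, it splits $P$ into two halves $P'$ and $P''$, chooses a follower $y>t$ that has not been used before, and \emph{assigns} $y$ to every $z\in P'$. At each later stage $s$, until the attempt ends, it acts as follows.
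\begin{itemize}
\item Suppose that for some $x<f(n)$ there is a computation $J^{X\oplus V}(x)[s]$ that did not exist at stage $s-1$. Then the attempt is \emph{abandoned}, and $P$ is replaced by $P''$.
\item Otherwise, suppose that $y$ has appeared in $U^n_z$ for every $z\in P'$. Then the attempt \emph{succeeds}: $y$ is enumerated into $V$, and $P$ is replaced by $P'$.
\end{itemize}
When an attempt ends the strategy begins another, except that it stops after $n+1$ successes.

Suppose that an attempt of strategy $n$ begins at stage $t$ and succeeds at stage~$s$. Every computation $J^{X\oplus V}(x)[s]$ with $x<f(n)$ already existed at stage $t$, so its use is at most $t$, and the enumeration of $y$ does not destroy it. Since $f$ is nondecreasing, a computation on an input $x<f(k)$ can only be destroyed by strategies $n<k$. So at most $1+\sum_{1\le n<k}(n+1)\le k^2$ computations ever appear on such an input. Their outputs form the sets $S_{k,x}$ required for (1).

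It also follows that strategy $n$ abandons at most $n^2f(n)$ attempts, and so begins at most $m_n$ attempts. Thus $P$ can always be halved, and is never empty.

Let $\theta(z)=y$ if $y$ is assigned to $z$ and $y\notin V$. A further follower is assigned to $z$ only after the previous one has entered $V$. So $\theta$ is a partial function, and its graph is c.e.\ in $X\oplus V$. If strategy $n$ has $n+1$ successes, then $|U^n_z|>n=h(z)$ for every $z$ in its final set $P$. Otherwise its last attempt never ends, and for some $z\in P'$ we have $\theta(z)=y\notin U^n_z$. In both cases $\seq{U^n_z}_{z\in\NN}$ is not a trace for $\theta$ bounded by $h$. This proves (2).
\end{proof}

Now suppose that some $C\in\II$ computes every member of $\II$. By Theorem~\ref{thm:upper}, $C$ is SJT-hard. By Theorem~\ref{thm:members}, there is an order function $g$ such that every $g$-hard c.e.\ set computes $C$. So every $g$-hard c.e.\ set is SJT-hard, contrary to Proposition~\ref{prop:hierarchy}. Hence $\II$ is not principal.

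An SJT-hard c.e.\ set of least degree would belong to $\II$ and compute all of its members. So there is no such set, and Theorem~\ref{thm:nonprincipal} is proved.

\section{Concluding remarks and open questions}

We record some consequences of the characterisations, and some problems that they leave open.

\subsection{Highness within the ideal}
A c.e.\ set $E$ is LR-hard if and only if $\Halt$ is $K$-trivial relative to $E$; see~\cite{Nies}. The LR-hard sets are the uniformly almost everywhere dominating ones~\cite{KMS}, and they are superhigh~\cite{Simpson}. The following therefore strengthens the announced result mentioned in the introduction.

\begin{corollary}
Some LR-hard c.e.\ set is computable from every SJT-hard c.e.\ set.
\end{corollary}

\begin{proof}
By \cite{CDG} there is an order function $h$ such that a c.e.\ set $D$ is $K$-trivial whenever every $D$-partial computable function has a c.e.\ trace bounded by $h$. That proof relativises with the same $h$. By Theorem~\ref{thm:lower} there is an $h$-hard set $E\in\II$. Since $E\oplus\Halt\eqT\Halt$, the relativisation to $E$ shows that $\Halt$ is $K$-trivial relative to $E$.
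\end{proof}

In particular, this LR-hard set is computable from every c.e.\ inversion of the pseudo-jump operator considered in~\cite{DG}.

\subsection{The structure of the SJT-hard c.e.\ degrees}
Turing reducibility between c.e.\ sets is a $\Sigma^0_4$ relation on their indices. So Theorems~\ref{thm:upper} and~\ref{thm:members} give the following.

\begin{corollary}
The index set of $\II$ is $\Sigma^0_4$. The SJT-hard c.e.\ degrees are the c.e.\ upper bounds of a uniformly c.e.\ ascending sequence of degrees.
\end{corollary}

The strongly jump traceable c.e.\ degrees form an ideal~\cite{CDG}. By Theorem~\ref{thm:lower}, any two SJT-hard c.e.\ sets have an $h$-hard common lower bound for each $h$, which comes close to the dual statement.

\begin{question}
Do the SJT-hard c.e.\ degrees form a filter in the c.e.\ degrees? Or is there a pair of c.e.\ sets whose common c.e.\ lower bounds are exactly the members of $\II$?
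\end{question}

By Theorems~\ref{thm:upper} and~\ref{thm:nonprincipal}, at most one of these two possibilities holds. We cannot simply join the sets $E_i$ to obtain the first, because the reduction of $E_i$ to an SJT-hard set depends on the agent $e$ and the finite set $F$, which we do not find uniformly in $i$.

\begin{question}
Is there a minimal element among the SJT-hard c.e.\ degrees?
\end{question}

\begin{thebibliography}{99}

\bibitem{CDG} P.~Cholak, R.~Downey and N.~Greenberg. Strong jump-traceability I: the computably enumerable case. \emph{Adv. Math.} 217 (2008), 2045--2074.

\bibitem{CDJL} R.~Coles, R.~Downey, C.~Jockusch and G.~LaForte. Completing pseudojump operators. \emph{Ann. Pure Appl. Logic} 136 (2005), 297--333.

\bibitem{DGT} D.~Diamondstone, N.~Greenberg and D.~Turetsky. Inherent enumerability of strong jump-traceability. \emph{Trans. Amer. Math. Soc.} 367 (2015), 1771--1796.

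\bibitem{DG} R.~Downey and N.~Greenberg. Pseudo-jump inversion, upper cone avoidance, and strong jump-traceability. \emph{Adv. Math.} 237 (2013), 252--285. Preprint version: \emph{Pseudo-jump inversion and SJT-hard sets}, arXiv:1109.6752.

\bibitem{FNS} S.~Figueira, A.~Nies and F.~Stephan. Lowness properties and approximations of the jump. \emph{Ann. Pure Appl. Logic} 152 (2008), 51--66.

\bibitem{GN} N.~Greenberg and A.~Nies. Benign cost functions and lowness properties. \emph{J. Symbolic Logic} 76 (2011), 289--312.

\bibitem{GNT} N.~Greenberg, A.~Nies and D.~Turetsky. Characterising SJT reducibility. arXiv:2602.23572, 2026.

\bibitem{GT} N.~Greenberg and D.~Turetsky. Strong jump-traceability. \emph{Bull. Symbolic Logic} 24 (2018), 147--164.

\bibitem{JS} C.~Jockusch and R.~Shore. Pseudo jump operators I: the r.e.\ case. \emph{Trans. Amer. Math. Soc.} 275 (1983), 599--609.

\bibitem{KMS} B.~Kjos-Hanssen, J.~Miller and R.~Solomon. Lowness notions, measure and domination. \emph{J. London Math. Soc.} 85 (2012), 869--888.

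\bibitem{NgSJT} K.~M. Ng. On strongly jump traceable reals. \emph{Ann. Pure Appl. Logic} 154 (2008), 51--69.

\bibitem{NgHigh} K.~M. Ng. On very high degrees. \emph{J. Symbolic Logic} 73 (2008), 309--342.

\bibitem{Nies} A.~Nies. \emph{Computability and Randomness}. Oxford University Press, 2009.

\bibitem{Simpson} S.~Simpson. Almost everywhere domination and superhighness. \emph{Math. Logic Quart.} 53 (2007), 462--482.

\bibitem{Soare} R.~Soare. \emph{Recursively Enumerable Sets and Degrees}. Springer, 1987.

\end{thebibliography}

\end{document}
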